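\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Analyticity and the onset of oscillations at the continuum limit of the Lorenz 96 system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the inviscid Lorenz 96 (L96) system has a classical continuum limit. For a nowhere vanishing $C^{2}$ initial profile, the discrete solutions converge uniformly on some time interval if and only if the profile is real analytic. Analytic profiles give the Burgers--Hopf solution with an error of the order of the grid size. Every other profile generates grid-scale oscillations of order-one amplitude, at times tending to zero along a sequence of grids. For profiles that are regular up to the edge of a narrow strip of analyticity, the onset time is comparable to the width of the strip, with explicit constants that are asymptotically sharp for nearly constant data. Oscillations can thus appear long before any shock. We also justify the modulation of period-two and period-three oscillations of arbitrary amplitude with analytic envelopes, in the maximum norm and under assumptions on the initial data alone.
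\end{abstract}

\section{Introduction}

The Lorenz 96 (L96) system \cite{L96} is a ring of variables coupled by an energy-conserving quadratic term that imitates advection. It is a standard test problem for predictability and data assimilation \cite{LE}. Its long waves formally obey the Burgers--Hopf equation with higher-order corrections \cite{BWL}. However, its uniform states are linearly unstable to waves a few grid points long \cite{LE,L05}, so it is not clear when this formal limit is attained.

For dispersive difference schemes, Strang's theorem \cite{Strang} gives convergence while the limit is smooth, and grid-scale oscillations follow the formation of a shock \cite{GL,LL}. Qi and Liu \cite{QL} brought this point of view to the inviscid L96 system with grid size $h$. They derived modulation equations for period-two and period-three oscillations, and gave an $O(h)$ error estimate in the discrete $L^{2}$-norm for the former. The estimate is conditional. Theorem 5 of \cite{QL} assumes that the discrete solution satisfies $|u_{j+1}-u_{j}|=O(\sqrt{h})$ throughout the time interval, and Corollary 7, for large amplitudes, assumes that the modulated mean stays within $O(h)$ of the solution of an ODE. It remained open which initial data satisfy such assumptions, and the generation of finite oscillations from smooth data was supported by linear analysis and simulations.

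Analytic data are known to be special for unstable problems. Dahlquist \cite{D} and Hayakawa \cite{H} showed that linear schemes can converge for analytic data without being stable, and a nonlinear result for time discretizations is in \cite{HF}. For non-hyperbolic scalar PDEs, M\'etivier \cite{M} and Lerner, Morimoto and Xu \cite{LMX} showed conversely that solvability forces microlocal analyticity of the data. The proof in \cite{M} uses holomorphic first integrals, which are not available on the lattice, and for systems that paper proves instability with specially constructed families of data. We know of no earlier proof that analyticity is necessary for the convergence of a nonlinear difference scheme.

In this paper, we show that for a nowhere vanishing $C^{2}$ profile $f$, the inviscid L96 system converges uniformly on some time interval \emph{if and only if $f$ is real analytic} (Theorem \ref{thm:iff}). For each fixed non-analytic $f$, even in a Gevrey class, the increments $|u_{j+1}-u_{j}|$ reach a size independent of $h$ at times tending to zero along a sequence of grids. This identifies the profiles for which the increment assumption of \cite{QL} holds. If $f$ has a small radius of analyticity $\rho$ and is regular up to the edge of its strip, we locate the onset of oscillations, to leading order, between
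\[
\frac{3\rho}{g\max|f|}\quad\text{and}\quad\frac{3\rho}{g\min|f|},
\]
where $g$ is an explicit constant depending on the sign of $f$ (Theorem \ref{thm:onset}).

There are two difficulties. The unstable part of a given profile may be almost exponentially small, and nonlinear interactions could cancel it. We exclude this by combining analytic weights in the style of Foias and Temam \cite{FT} with the logarithmic convexity of Agmon and Nirenberg \cite{AN}, and by tuning the rate at which the weight is removed. Also, the linearized scheme has no spectral gap, so the growth could stop at a small amplitude. We exclude this by an interpolation inequality in time for the maximum norm.

We then treat data that already oscillate with large amplitude. For analytic envelopes, we prove unconditional $O(h)$ estimates in the maximum norm. Period-two oscillations decay in a time of order $h$ and leave the Burgers--Hopf solution that starts from the square root of the local energy (Theorem \ref{thm:two}). Period-three oscillations persist and obey a non-hyperbolic system (Theorem \ref{thm:three}).

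Section \ref{sec:weights} develops the weighted estimates and proves convergence for analytic data. Section \ref{sec:gen} proves the generation of oscillations. Large-amplitude modulations are studied in Section \ref{sec:mod}, and Section \ref{sec:sum} is a summary.

\section{Weighted estimates for the Lorenz 96 model}\label{sec:weights}

The inviscid L96 model, in the scaling of \cite{QL}, is
\begin{equation}
\frac{du_{j}}{dt}=\frac{1}{3h}(u_{j+1}-u_{j-2})u_{j-1},\qquad u_{j+J}=u_{j},\quad h=\frac{2\pi}{J},\quad x_{j}=jh.\label{eq:L96}
\end{equation}
It conserves $\sum_{j}u_{j}^{2}$, so real solutions exist for all positive and negative times. Until Section \ref{sec:mod}, the data are samples $u_{j}(0)=f(x_{j})$ of a real, $2\pi$-periodic, nowhere vanishing profile. The formal limit is
\begin{equation}
\partial_{t}U=U\partial_{x}U,\qquad U(x,0)=f(x).\label{eq:BH}
\end{equation}

\subsection{The L96 system as an unstable difference scheme}

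A dot denotes differentiation in the fast time $\tau=t/(3h)$. For grid functions we write
\[
\nabla y_{j}=y_{j+1}-y_{j},\qquad\hat{y}(k)=\frac{1}{J}\sum_{j}y_{j}e^{-ikx_{j}},\qquad\|y\|^{2}=(y,y)=\frac{1}{J}\sum_{j}|y_{j}|^{2}.
\]
Discrete wavenumbers are taken modulo $J$ with $|k|\le J/2$, and $\br{k}=1+|k|$. A $2\pi$-periodic function $p(\theta)$ acts as the Fourier multiplier $p_{k}=p(kh)$, and a grid function acts by multiplication. We often use Young's inequality: an operator whose Fourier matrix is bounded by $\alpha_{k-l}$ has norm at most $\sum_{m}\alpha_{m}$.

In this notation, \eqref{eq:L96} becomes
\begin{equation}
\dot{u}_{j}=u_{j-1}(\sigma u)_{j},\qquad\sigma(\theta)=e^{i\theta}-e^{-2i\theta},\qquad|\sigma(\theta)|\le\min(2,3|\theta|).\label{eq:fast}
\end{equation}
Let $\varsigma$ be the sign of $f$, and set $b_{-}=\min|f|$, $b_{+}=\max|f|$. The linear growth rate about the constant state $\varsigma$, and its maximum per unit wavenumber, are
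\begin{equation}
r(\theta)=\varsigma\re\sigma(\theta)=\varsigma(\cos\theta-\cos2\theta),\qquad g=\max_{0<\theta\le\pi}\frac{r(\theta)}{\theta}=\frac{r(\theta_{*})}{\theta_{*}}.\label{eq:g}
\end{equation}
We have $|r|\le\min(2,\frac{3}{2}\theta^{2})$. The unstable band $\{r>0\}$ is $0<|\theta|<2\pi/3$ for positive data and $2\pi/3<|\theta|\le\pi$ for negative data. In both cases
\begin{equation}
\theta_{*}<0.96\pi.\label{eq:theta}
\end{equation}
Indeed, for negative data the maximum is interior because $r'(\pi)=0$, and then $2/\pi\le g=r'(\theta_{*})\le5(\pi-\theta_{*})$.

Write $r=r^{+}-r^{-}$ for the positive and negative parts. If $\varsigma u>0$, we have an elementary case of the sharp G\aa rding inequality \cite{LN}:
\begin{equation}
\re(u\sigma y,y)=\big(|u|\sqrt{r^{+}}y,\sqrt{r^{+}}y\big)-\big(|u|\sqrt{r^{-}}y,\sqrt{r^{-}}y\big)+O\Big(h\sum_{m}|m||\hat{u}(m)|\Big)\|y\|^{2}.\label{eq:garding}
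\end{equation}
To see this, note that the self-adjoint part of $u\sigma$ has the matrix $\frac{1}{2}\hat{u}(k-l)(\sigma_{l}+\bar{\sigma}_{k})$, that $\sigma$ and $r^{\pm}$ are Lipschitz, and that $0\le\frac{1}{2}(p_{k}+p_{l})-\sqrt{p_{k}p_{l}}\le\frac{1}{2}|p_{k}-p_{l}|$ for $p\ge0$.

Let $\hat{f}(k)$, $k\in\mathbb{Z}$, be the Fourier coefficients of the profile. Its \emph{radius of analyticity} is $\liminf_{k\to\infty}k^{-1}\log(1/|\hat{f}(k)|)$, which is zero exactly when $f$ is not analytic. We first work under the condition
\begin{equation}
|f|\ge\mu>0,\qquad|\hat{f}(k)|\le M\br{k}^{-15/4}e^{-\rho|k|}\quad(k\in\mathbb{Z}),\label{eq:H}
\end{equation}
with $\rho\ge0$. The Fourier bound holds if $f$ is holomorphic in $|\im x|<\rho$ and $C^{4}$ up to the boundary. Sampling gives the aliasing formula
\begin{equation}
\hat{u}(k)\big|_{\tau=0}=\sum_{n\in\mathbb{Z}}\hat{f}(k+nJ).\label{eq:alias}
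\end{equation}

\subsection{Equations with analytic weights}

Let $\phi$ be smooth, concave and nondecreasing on $[0,\infty)$, with $\phi(\theta)=\theta$ on some interval $[0,\theta_{1}]$. We call $\phi$ \emph{flattened} if it is constant on $[\theta_{*},\infty)$. As a multiplier, it means the even periodic extension $\tilde{\phi}$ of $\phi|_{[0,\pi]}$. Then $|\phi_{k}-\phi_{l}|\le\phi_{k-l}\le h|k-l|$ and $|\sigma_{k}|\le C\phi_{k}$. Given a smooth function $\beta(\tau)\ge0$, define
\begin{equation}
\hat{z}(k)=\br{k}^{3}e^{\beta\phi_{k}}\hat{u}(k),\qquad\widehat{Ay}(k)=\sum_{l}\hat{u}(k-l)e^{\beta(\phi_{k}-\phi_{l})}\sigma_{l}\hat{y}(l),\qquad B=A+\dot{\beta}\phi.\label{eq:z}
\end{equation}
By \eqref{eq:alias} and the monotonicity of $\phi$, there is $K=K(M)$ such that, when $|\hat{f}(0)|\le M$,
\begin{equation}
|\hat{f}(k)|\le Mk^{-11/3}e^{-\beta(0)\phi(kh)}\ \text{ for all }k\ge1\quad\Longrightarrow\quad\|z(0)\|\le K.\label{eq:K}
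\end{equation}

\begin{lem}\label{lem:weight}
Suppose that $|f|\ge\mu$, and that $\|z\|\le4K$, $|\dot{\beta}|\le\gamma_{1}$ and $h(\beta+\tau)\le\nu$ on an interval starting at $\tau=0$. If $\nu$ is small enough, then on this interval
\begin{align}
\dot{z} & =Bz+e,\qquad\|e\|\le Ch\|z\|,\label{eq:zeq}\\
\re(Ay,y) & \le\big((b_{+}r^{+}+C\nu\phi)y,y\big)+Ch\|y\|^{2}\quad\text{for all }y,\label{eq:up}\\
\re(Ay,y) & \ge\big((b_{-}r-C\nu\phi)y,y\big)-Ch\|y\|^{2}\quad\text{if }r^{-}y=0.\label{eq:low}
\end{align}
If $\phi$ is flattened, then also, for every Lipschitz multiplier $\chi$,
\begin{equation}
\|[\chi,A]\|\le Ch\operatorname{Lip}\chi,\qquad\|\dot{A}\|+\|[B^{*},B]\|\le Ch.\label{eq:comm}
\end{equation}
The constant $C$ and the threshold for $\nu$ depend only on $K,\mu,\gamma_{1},\phi$.
\end{lem}

\begin{proof}
Put $\alpha_{m}=e^{\beta\phi_{m}}|\hat{u}(m)|$, so that $\sum\br{m}^{2}\alpha_{m}\le C\|z\|\le C$. The Fourier form of \eqref{eq:fast} is
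\[
\partial_{\tau}\hat{u}(k)=\sum_{m+l=k}e^{-imh}\sigma_{l}\hat{u}(m)\hat{u}(l).
\]
It gives
\begin{equation}
\sum_{k}e^{\beta\phi_{k}}|\partial_{\tau}\hat{u}(k)|\le Ch,\qquad b_{-}-C\nu\le\varsigma u_{j}\le b_{+}+C\nu,\label{eq:slow}
\end{equation}
and
\[
\hat{e}(k)=\sum_{m+l=k}e^{\beta\phi_{k}}\big(\br{k}^{3}e^{-imh}-\br{l}^{3}\big)\sigma_{l}\hat{u}(m)\hat{u}(l).
\]
Each summand is bounded by $Ch(\br{m}\br{l}^{3}+\br{m}^{3}\br{l})\alpha_{m}\alpha_{l}$, and Young's inequality gives \eqref{eq:zeq}.

With $m=k-l$, the matrix of $A-u\sigma$ is bounded by
\[
C\nu|m|\alpha_{m}\phi_{l}\le C\nu|m|\alpha_{m}\big(\sqrt{\phi_{k}\phi_{l}}+h|m|\big).
\]
Hence $|((A-u\sigma)y,y)|\le C\nu(\phi y,y)+Ch\|y\|^{2}$. Together with \eqref{eq:garding} and \eqref{eq:slow}, this proves \eqref{eq:up} and \eqref{eq:low}.

For \eqref{eq:comm}, write $A=\sum_{m}E_{m}A_{m}$, where $E_{m}$ is multiplication by $e^{imx_{j}}$ and $A_{m}$ is the multiplier
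\[
A_{m}(\theta)=\hat{u}(m)e^{\beta(\tilde{\phi}(\theta+mh)-\tilde{\phi}(\theta))}\sigma(\theta).
\]
For a flattened weight, $\tilde{\phi}'$ is Lipschitz apart from its jumps on $2\pi\mathbb{Z}$. If a jump lies between $\theta$ and $\theta+mh$, then $|\sigma(\theta)|\le3h|m|$. Thus in all cases $|\tilde{\phi}'(\theta+mh)-\tilde{\phi}'(\theta)||\sigma(\theta)|\le Ch|m|$. It follows that $|A_{m}|\le2\alpha_{m}$ and $\operatorname{Lip}A_{m}\le C\br{m}\alpha_{m}$. The bound $\|[\chi,E_{m}]\|\le h|m|\operatorname{Lip}\chi$ gives the estimate for $[\chi,A]$. It also shows that
\[
[E_{m}A_{m},\bar{A}_{n}E_{-n}]=[E_{m},\bar{A}_{n}]A_{m}E_{-n}+\bar{A}_{n}E_{m}[A_{m},E_{-n}]
\]
has norm at most $Ch\br{m}\br{n}\alpha_{m}\alpha_{n}$. Summing over $m,n$, and taking $\chi=\phi$ for the remaining terms, bounds $[B^{*},B]$. Finally, the matrix of $\dot{A}$ is bounded by $2e^{\beta\phi_{m}}|\partial_{\tau}\hat{u}(m)|+2\gamma_{1}h|m|\alpha_{m}$, and \eqref{eq:slow} applies.
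\end{proof}

The commutator bound is used through the following standard computation \cite{AN}.

\begin{lem}\label{lem:convex}
Let $\dot{z}=B(\tau)z+e$ in a finite-dimensional Hilbert space, with $B\in C^{1}$, $z\ne0$ and $\|e\|\le\delta\|z\|$. Then $\Lambda=\re(Bz,z)/\|z\|^{2}$ satisfies
\[
\Big|\frac{d}{d\tau}\log\|z\|-\Lambda\Big|\le\delta,\qquad\dot{\Lambda}\ge\frac{\re(\dot{B}z,z)}{\|z\|^{2}}-\frac{1}{2}\|[B^{*},B]\|-\frac{\delta^{2}}{2}.
\]
\end{lem}

\begin{proof}
The first bound is immediate. With $S=\frac{1}{2}(B+B^{*})$, differentiation gives
\[
\|z\|^{2}\dot{\Lambda}=(\dot{S}z,z)+\tfrac{1}{2}([B^{*},B]z,z)+2\|(S-\Lambda)z\|^{2}+2\re((S-\Lambda)z,e).
\]
The sum of the last two terms is at least $-\frac{1}{2}\|e\|^{2}$.
\end{proof}

\subsection{Convergence for analytic data}

If the weight is removed slightly faster than the instability grows, then $z$ stays bounded.

\begin{prop}\label{prop:conv}
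Given $M,\mu>0$ and $0<\eta<\frac{1}{2}$, there are $\bar{\rho},C>0$ such that \eqref{eq:H} with $0<\rho\le\bar{\rho}$ implies
\[
\max_{j}|u_{j}(t)-U(x_{j},t)|\le Ch\qquad\text{for }0\le t\le T=\frac{3\rho}{(1+\eta)gb_{+}}.
\]
\end{prop}

\begin{proof}
Take $\phi(\theta)=\theta$, $\gamma=(1+\eta)gb_{+}$ and $\beta=\rho/h-\gamma\tau$, which vanishes at $t=T$. By \eqref{eq:K}, $\|z(0)\|\le K$. While $\|z\|\le4K$, Lemma \ref{lem:weight} applies with $\nu=\rho(1+1/\gamma)$. For small $\bar{\rho}$ we have $b_{+}r^{+}+C\nu\phi\le\gamma\phi$, so $\frac{d}{d\tau}\|z\|\le Ch\|z\|$. By continuity, $\|z\|\le Ke^{C\nu}\le2K$ up to $t=T$.

Hence $\sum\br{k}^{2}|\hat{u}(k)|\le C$ and, from the equation, $\sum\br{k}|\partial_{t}\hat{u}(k)|\le C$. Let $\tilde{u}$ be the real trigonometric interpolant of $u$. The residual $\partial_{t}\tilde{u}-\tilde{u}\partial_{x}\tilde{u}$ is uniformly Lipschitz in $x$, and it is $O(h)$ at the grid points by Taylor's formula. So it is $O(h)$ everywhere. For small $\bar{\rho}$ we have $T\max|f'|\le\frac{1}{2}$, so $U$ is classical with $|\partial_{x}U|\le C$. The error $E=\tilde{u}-U$ is initially $O(h)$ and satisfies
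\[
\partial_{t}E-\tilde{u}\partial_{x}E=(\partial_{x}U)E+O(h).
\]
Gronwall's inequality along characteristics gives $|E|\le Ch$.
\end{proof}

\section{Generation of grid-scale oscillations}\label{sec:gen}

We measure grid-scale oscillations by the largest increment
\[
a(\tau)=\|\nabla u(\tau)\|_{\infty}=\max_{j}|u_{j+1}-u_{j}|,
\]
and write $\ell=\log(1/h)$. Constant states are stationary, so $a$ vanishes either identically or nowhere. We disregard the first, trivial case.

\subsection{Growth from small to finite amplitude}

In this subsection $u$ is any real solution of \eqref{eq:fast}. We first show that $\log a$ is convex up to a logarithmic error while $a$ is small.

\begin{lem}\label{lem:three}
For each $M$ there are $a_{0},\kappa_{0},C>0$, independent of $J$, with the following property. If $\|u(\tau_{1})\|_{\infty}\le2M$, $a(\tau_{1})\le a_{0}$ and $0\le R\le\kappa_{0}\log(1/a(\tau_{1}))$, then $|\log a(\tau_{1}\pm R)-\log a(\tau_{1})|\le CR$. If also $R\ge1$, then
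\begin{equation}
a(\tau_{1})^{2}\le CR^{6}\,a(\tau_{1}-R)\,a(\tau_{1}+R).\label{eq:three}
\end{equation}
\end{lem}

\begin{proof}
Take $\tau_{1}=0$ and put $\delta=a(0)$. The increments $w=\nabla u$ satisfy
\[
\dot{w}_{j}=u_{j}(\sigma w)_{j}+w_{j-1}(\sigma u)_{j},\qquad|\sigma u|\le3a.
\]
While $\|u\|_{\infty}\le3M$, we have $\|\dot{w}\|_{\infty}+\|\dot{u}\|_{\infty}\le Ca$, and therefore
\[
\delta e^{-C|\tau|}\le a(\tau)\le\delta e^{C|\tau|},\qquad\|u(\tau)-u(0)\|_{\infty}\le C\delta e^{C|\tau|}.
\]
For small $\kappa_{0}$ and $a_{0}$, a continuity argument extends these bounds to $|\tau|\le R$. This proves the first assertion.

Regard $u$ as a sequence on $\mathbb{Z}$, indexed so that $|w_{0}(0)|=\delta$, and freeze the coefficient at $\bar{u}=u_{0}(0)$. Then $|\dot{w}_{j}-\bar{u}(\sigma w)_{j}|\le C\delta^{2}e^{CR}(1+|j|)$ for $|\tau|\le R$. The operator $\sigma$ is bounded for the norm $\sup_{j}|y_{j}|/(1+|j|)$, so Duhamel's formula gives
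\begin{equation}
\big|w_{j}(\pm R)-\big(e^{\pm R\bar{u}\sigma}w(0)\big)_{j}\big|\le C\delta^{2}e^{CR}(1+|j|).\label{eq:frozen}
\end{equation}
Define $s$ by $e^{2s}=a(R)/a(-R)$, so that $|s|\le CR$. The multipliers
\[
p_{\pm}=\frac{e^{\mp s}\,e^{\mp iR\bar{u}\im\sigma}}{2\cosh(R\bar{u}\re\sigma-s)}
\]
satisfy $p_{+}e^{R\bar{u}\sigma}+p_{-}e^{-R\bar{u}\sigma}=1$ and $\|p_{\pm}\|_{C^{3}}\le CR^{3}e^{\mp s}$. Their convolution kernels thus obey $\sum_{j}(1+|j|)|\check{p}_{\pm}(j)|\le CR^{3}e^{\mp s}$. Apply the identity to $w(0)$, evaluate at $j=0$ and use \eqref{eq:frozen}:
\[
\delta\le CR^{3}\big(e^{-s}a(R)+e^{s}a(-R)\big)+C\delta^{2}e^{CR}=2CR^{3}\sqrt{a(R)a(-R)}+C\delta^{2}e^{CR}.
\]
The last term is at most $\delta/2$ if $\kappa_{0}$ and $a_{0}$ are small.
\end{proof}

As a consequence, exponential growth at a fixed rate cannot stop before $a$ reaches a size independent of $h$. We use the contrapositive form.

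\begin{lem}\label{lem:barrier}
Given $M,L\ge1$, set $L'=16L+1$. There is $\epsilon>0$ such that, for small $h$, the conditions
\[
\|u(0)\|_{\infty}\le M,\qquad a(0)\le Mh,\qquad a\le\epsilon\ \text{ on }[0,L'\ell]
\]
imply $a\le h^{3/4}$ on $[0,L\ell]$.
\end{lem}

\begin{proof}
Let $c=1/(16L)$, and introduce the barrier
\[
G(s)=2c\big(s+\sqrt{-s}\big)\quad(s\le-1),\qquad G(s)=c(s+1)\quad(s\ge-1).
\]
It satisfies $G(-1)=0$, $c\le G'\le2c$, and $G''=-\frac{c}{2}|s|^{-3/2}$ for $s<-1$. By the first part of Lemma \ref{lem:three}, we can fix $0<\kappa_{1}\le\frac{1}{2}\min(\kappa_{0},1)$ so that $\log a\le-\frac{15}{16}\ell$ on $[-\kappa_{1}\ell,0]$ for small $h$. Let $\tilde{G}$ be the lowest horizontal translate of $G$ that lies above $\log a$ on $I=[-\kappa_{1}\ell,L'\ell]$, and let $\tau_{1}$ be a point of contact. If $\tilde{G}(0)\le-\frac{7}{8}\ell$, then $\log a\le-\frac{7}{8}\ell+2cL\ell=-\frac{3}{4}\ell$ on $[0,L\ell]$, as claimed.

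Suppose instead that $\tilde{G}(0)>-\frac{7}{8}\ell$. Then $\tilde{G}>-\frac{15}{16}\ell$ on $[-\kappa_{1}\ell,0]$, so $\tau_{1}>0$. The number $n=-\log a(\tau_{1})$ satisfies
\[
\log(1/\epsilon)\le n\le\ell-c\tau_{1}.
\]
Thus $\tau_{1}\pm R\in I$ for $R=\kappa_{1}n$. Since $a(\tau)\le\epsilon e^{-c(\tau_{1}-\tau)}$ on $[0,\tau_{1}]$, equation \eqref{eq:fast} gives $\|u(\tau_{1})\|_{\infty}\le Me^{3\epsilon/c}\le2M$ for small $\epsilon$. So \eqref{eq:three} holds at $\tau_{1}$.

Define $s_{1}$ by $G(s_{1})=-n$. Then $n/(2c)\le-1-s_{1}\le n/c$, so $[s_{1}-R,s_{1}+R]\subset[-Cn,-1]$. By \eqref{eq:three} and the contact at $\tau_{1}$,
\begin{align*}
C+6\log n & \ge2\log a(\tau_{1})-\log a(\tau_{1}-R)-\log a(\tau_{1}+R)\\
 & \ge2G(s_{1})-G(s_{1}-R)-G(s_{1}+R)\ge c'\sqrt{n}.
\end{align*}
Here $C$ and $c'>0$ depend only on $M$ and $L$. This is impossible for small $\epsilon$.
\end{proof}

It follows that a solution can avoid finite oscillations only if its unstable part is relatively small.

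\begin{prop}\label{prop:key}
Let $\chi$ be a smooth multiplier with compact support in the unstable band $\{r>0\}$, and let $M,\mu>0$. There are $\epsilon,L',C>0$ such that, for small $h$, the conditions $\mu\le\varsigma u_{j}(0)\le M$, $a(0)\le Mh$, and $a\le\epsilon$ on $[0,L'\ell]$ imply
\begin{equation}
\|\chi\nabla^{3}u(0)\|\le Ch^{3/4}\big(\|\nabla^{3}u(0)\|+h^{3}\big).\label{eq:key}
\end{equation}
\end{prop}

\begin{proof}
Put $c_{0}=\frac{\mu}{4}\min_{\operatorname{supp}\chi}r$ and apply Lemma \ref{lem:barrier} with $L=\max(1,6/c_{0})$. On $[0,L\ell]$ we get $a\le h^{3/4}$, and hence $\mu/2\le\varsigma u\le2M$.

Let $w=\nabla^{3}u$ and $y=\nabla^{2}u$. Summation by parts in $\sum y^{4}=\sum y^{3}\nabla(\nabla u)$ gives $\|y^{2}\|\le3a\|w\|$. Since $\sigma u$ is a sum of three translates of $\nabla u$, the discrete Leibniz rule yields
\[
\dot{w}=Bw+e,\qquad B=u\sigma,\qquad\|e\|\le Ch^{3/4}\|w\|.
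\]
A smooth multiplier $p$ satisfies $\|[p,u]\|\le a\sum_{j}|j||\check{p}(j)|$. Therefore $\dot{B}$, $[B^{*},B]$ and $[\chi,B]$ all have norm $O(h^{3/4})$. By Lemma \ref{lem:convex}, $\log\|w\|$ differs from a convex function by $O(h^{3/4}\ell^{2})$ on $[0,L\ell]$. Put $\delta=\|w(0)\|+h^{3}$. As $\|w(L\ell)\|\le1$, we obtain
\[
\|w(\tau)\|\le2\delta^{1-\tau/(L\ell)}\le2\delta e^{3\tau/L}\le2\delta e^{c_{0}\tau/2}.
\]
The error factor in \eqref{eq:garding} is at most $CJ^{1/2}\|\nabla u\|\le Ch^{1/4}$. Applying \eqref{eq:garding} to $\chi w$ gives
\[
\frac{d}{d\tau}\|\chi w\|\ge c_{0}\|\chi w\|-Ch^{3/4}\|w\|.
\]
Multiplying by $e^{-c_{0}\tau}$ and integrating over $[0,L\ell]$, we find $\|\chi w(0)\|\le Ch^{6}+Ch^{3/4}\delta$.
\end{proof}

\subsection{Selection of the grids}

The Fourier coefficients of $f$ may be lacunary, and aliasing may cancel them. We now choose grids on which the weighted data are bounded and still have a visible unstable mode. Fix $0<\theta_{1}<\theta_{*}$ and a flattened weight $\phi$ that is linear on $[0,\theta_{1}]$.

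\begin{lem}\label{lem:grid}
Let $f$ satisfy \eqref{eq:H}, with $\rho\ge0$ equal to its radius of analyticity. There is a sequence of multiples of six $J\to\infty$, with numbers $\beta_{0}$ and integers $N$ depending on $J$, such that
\[
h\beta_{0}\to\rho,\qquad\beta_{0}\ge\frac{\log N}{12\pi},\qquad\theta_{1}-o(1)\le Nh\le\theta_{*},
\]
and the choice $\beta(0)=\beta_{0}$ gives $\|z(0)\|\le K$ and $|\hat{z}(N)|\ge ch^{2/3}$ at $\tau=0$, with $c>0$ independent of $J$.
\end{lem}

\begin{proof}
Write $|\hat{f}(k)|=Mk^{-11/3}e^{-d_{k}}$ for $k\ge1$, allowing $d_{k}=\infty$. Then $d_{k}>\rho k+\frac{1}{12}\log k$ and $\inf_{k}d_{k}/k=\rho$. For $s>0$, define
\[
\varrho(s)=\min_{k\ge1}\frac{s\,d_{k}}{\phi(ks)}.
\]
Since $d_{k}\to\infty$ and $\phi$ is bounded, only finitely many $k$ compete in the minimum, locally in $s$. In particular $\varrho(s)>\rho$. As $s\downarrow0$, $\phi(ks)/s$ increases to $k$, so $\varrho(s)\downarrow\rho$. Thus $\varrho$ is not constant on any interval $(0,s_{0})$. On the other hand, $\varrho$ is constant near any $s$ at which all minimizers have $ks<\theta_{1}$. So there are arbitrarily small $s$ with a minimizer $N\ge\theta_{1}/s$. If $Ns>\theta_{*}$, decrease $s$ to $\theta_{*}/N$. This leaves $d_{N}/\phi(Ns)$ unchanged and does not decrease any $d_{k}/\phi(ks)$, so $N$ remains a minimizer. We may therefore assume $\theta_{1}\le Ns\le\theta_{*}$.

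Set $\beta_{0}=\varrho(s)/s=d_{N}/\phi(Ns)\ge d_{N}/\pi$, and let $J$ be the least multiple of six with $h\le s$. Then $s-h=O(h^{2})$, and
\[
\beta_{0}\phi(kh)\le d_{k}\quad(k\ge1),\qquad\beta_{0}\phi(Nh)\ge d_{N}-C.
\]
The first inequality gives $\|z(0)\|\le K$ by \eqref{eq:K}. For $n\ne0$ we have $|N+nJ|h\ge\pi$, so it also gives $d_{|N+nJ|}\ge\beta_{0}\max\phi\ge d_{N}$. By \eqref{eq:theta}, $N/J\le0.48$. Hence
\[
\sum_{n\ne0}\frac{|\hat{f}(N+nJ)|}{|\hat{f}(N)|}\le\sum_{n\ne0}\Big|\frac{N}{N+nJ}\Big|^{3}\le\Big(\frac{12}{13}\Big)^{3}+2\sum_{n\ge1}\frac{1}{(2n+1)^{3}}<0.9.
\]
Now \eqref{eq:alias} gives $|\hat{z}(N)|\ge\frac{1}{10}Me^{-C}N^{-2/3}$ at $\tau=0$.
\end{proof}

\subsection{Breakdown of the weighted bounds}

Next we remove the weight at a rate $\gamma$. A large rate keeps $z$ bounded, and a small rate does not. At an intermediate rate, we will find that the solution violates \eqref{eq:key} at the moment when the weight disappears.

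\begin{prop}\label{prop:break}
Given $M,\mu>0$ and $0<\eta<\frac{1}{2}$, there is $\bar{\rho}>0$ with the following property. Let $f$ satisfy \eqref{eq:H}, with $\rho\in[0,\bar{\rho}]$ equal to its radius of analyticity. Then there are $\epsilon>0$, multiples of six $J_{n}\to\infty$ and times $t_{n}\ge0$ such that the solution with $J=J_{n}$ satisfies
\[
\max_{j}|u_{j+1}(t_{n})-u_{j}(t_{n})|\ge\epsilon,\qquad\limsup_{n\to\infty}t_{n}\le\frac{3\rho}{(1-\eta)^{3}gb_{-}}.
\]
\end{prop}

\begin{proof}
\emph{Step 1. Choice of the weights.} Take $\theta_{1}$ close to $\theta_{*}$, so that there is a smooth even cutoff $0\le\chi\le1$, equal to one near $[\theta_{1},\theta_{*}]$ and supported where $|\theta|\ge\theta_{1}/2$ and $r(\theta)\ge(1-\eta)g|\theta|$. Fix a corresponding flattened $\phi$, and use the grids of Lemma \ref{lem:grid}. Put $c_{0}=\eta g\mu\theta_{1}/8$ and
\[
\gamma_{0}=(1-\eta)^{2}gb_{-}\ \text{ if }\rho>0,\qquad\gamma_{0}=\min\Big\{(1-\eta)^{2}gb_{-},\frac{c_{0}}{12\pi}\Big\}\ \text{ if }\rho=0.
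\]
Choose $\gamma_{1}>\gamma_{0}$ and $0<\theta_{0}<\theta_{1}/2$ so that
\[
b_{+}r^{+}+\phi\le\tfrac{1}{2}\gamma_{1}\phi\ \text{ on }[0,\pi],\qquad b_{+}r^{+}\le\tfrac{1}{4}\gamma_{0}\phi\ \text{ on }[0,2\theta_{0}].
\]
Since $\mu\le b_{-}\le b_{+}\le CM$, these choices can be made in terms of $M,\mu,\eta$. They fix the constants in Lemma \ref{lem:weight}.

For $\gamma_{0}\le\gamma\le\gamma_{1}$, let
\[
\beta(\tau)=\beta_{0}-\gamma\tau+\tfrac{1}{2}\kappa h\tau^{2},
\]
where $\kappa$ is chosen in Step 4 from the constants already fixed. The number $\nu=h\beta_{0}(1+2/\gamma_{0})$ is made small last, by taking $\bar{\rho}$ and $h$ small. We have $\dot{\beta}^{2}=\gamma^{2}-2\kappa h(\beta_{0}-\beta)$. So for small $\nu$, $\beta$ has a first zero $\tau_{\gamma}$, continuous in $\gamma$, and
\begin{equation}
(1-\eta)\gamma\le-\dot{\beta}\le\gamma\ \text{ on }[0,\tau_{\gamma}],\qquad\frac{\beta_{0}}{\gamma}\le\tau_{\gamma}\le\frac{\beta_{0}}{(1-\eta)\gamma}.\label{eq:taug}
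\end{equation}
In particular $h(\beta+\tau)\le\nu$ on this interval. The solution $u$ does not depend on $\gamma$, so
\[
\Gamma(\gamma)=\max_{0\le\tau\le\tau_{\gamma}}\|z(\tau)\|
\]
is a continuous function of $\gamma$ on each grid.

\emph{Step 2. The two extreme rates.} For $\gamma=\gamma_{1}$, \eqref{eq:zeq} and \eqref{eq:up} give $\frac{d}{d\tau}\|z\|\le Ch\|z\|$ while $\|z\|\le4K$. Hence $\Gamma(\gamma_{1})\le2K$.

For $\gamma=\gamma_{0}$, suppose that $\Gamma(\gamma_{0})\le4K$. On the support of $\chi$ we have $b_{-}r-(\gamma_{0}+C\nu)\phi\ge c_{0}$. Thus \eqref{eq:zeq}, \eqref{eq:low} and \eqref{eq:comm} give
\[
\frac{d}{d\tau}\|\chi z\|\ge c_{0}\|\chi z\|-Ch.
\]
Since $\|\chi z(0)\|\ge ch^{2/3}$, it follows that $4K\ge\frac{c}{2}h^{2/3}e^{c_{0}\beta_{0}/\gamma_{0}}$ for small $h$. The right side tends to infinity. For $\rho>0$ this follows from $h\beta_{0}\to\rho$. For $\rho=0$ the exponential is at least $N\ge\theta_{1}/(2h)$. Therefore $\Gamma(\gamma_{0})>4K$ for small $h$.

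From now on, we fix on each grid a rate $\gamma$ with $\Gamma(\gamma)=4K$.

\emph{Step 3. Long waves do not grow.} Let $0\le\chi_{0}\le1$ be a smooth cutoff, equal to one for $|\theta|\le\theta_{0}$ and supported in $|\theta|\le2\theta_{0}$. On its support, $b_{+}r^{+}+(C\nu+\dot{\beta})\phi\le0$. By Lemma \ref{lem:weight}, $\frac{d}{d\tau}\|\chi_{0}z\|\le Ch$, so $\|\chi_{0}z\|\le K+C\nu\le2K$. Consequently,
\begin{equation}
(\phi z,z)\ge\theta_{0}\|(1-\chi_{0})z\|^{2}\ge\frac{\theta_{0}}{9}\|z\|^{2}\qquad\text{whenever }\|z\|\ge3K.\label{eq:high}
\end{equation}

\emph{Step 4. The maximum is attained when the weight disappears.} We have $\dot{B}=\dot{A}+\kappa h\phi$. Lemmas \ref{lem:weight} and \ref{lem:convex} give
\[
\Big|\frac{d}{d\tau}\log\|z\|-\Lambda\Big|\le C_{1}h,\qquad\dot{\Lambda}\ge\kappa h\frac{(\phi z,z)}{\|z\|^{2}}-C_{1}h,
\]
with $C_{1}$ independent of $\kappa$. Choose $\kappa=9C_{1}/\theta_{0}$. By \eqref{eq:high}, $\Lambda$ is nondecreasing while $\|z\|\ge3K$.

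Let $\tau_{2}$ be a time with $\|z(\tau_{2})\|=4K$, and let $\tau_{1}$ be the last earlier time with $\|z(\tau_{1})\|=3K$. Then
\[
\log\tfrac{4}{3}\le\big(\Lambda(\tau_{2})+C_{1}h\big)(\tau_{2}-\tau_{1}),\qquad\tau_{2}-\tau_{1}\le\nu/h.
\]
For small $\nu$ this forces $\Lambda(\tau_{2})>C_{1}h$, so $\|z\|$ has a positive derivative at its maximum point $\tau_{2}$. Hence $\tau_{2}=\tau_{\gamma}$, and
\[
\|z(\tau_{\gamma})\|=4K,\qquad\Lambda(\tau_{\gamma})>0.
\]

\emph{Step 5. Finite oscillations.} At $\tau_{\gamma}$, the positivity of $\Lambda$ gives $\re(Az,z)\ge\frac{1}{2}\gamma_{0}(\phi z,z)$. By \eqref{eq:up} and \eqref{eq:high}, we get $(r^{+}z,z)\ge2c_{1}\|z\|^{2}$ with a fixed $c_{1}>0$. Choose a smooth cutoff $\chi_{1}$ with compact support in $\{r>0\}$, equal to one on $\{r\ge c_{1}\}$. Then $r^{+}\le c_{1}+2\chi_{1}^{2}$, so $\|\chi_{1}z\|^{2}\ge\frac{1}{2}c_{1}\|z\|^{2}$. Since $\beta(\tau_{\gamma})=0$, at this time
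\[
\|\chi_{1}\nabla^{3}u\|\ge ch^{3},\qquad\|\nabla^{3}u\|\le4Kh^{3},\qquad a\le Ch,\qquad\mu/2\le\varsigma u\le C.
\]
For small $h$ this violates \eqref{eq:key}. By Proposition \ref{prop:key}, started at $\tau_{\gamma}$, the amplitude $a$ exceeds a fixed $\epsilon>0$ somewhere in $[\tau_{\gamma},\tau_{\gamma}+L'\ell]$. By \eqref{eq:taug}, the corresponding value of $t$ is at most
\[
\frac{3h\beta_{0}}{(1-\eta)\gamma_{0}}+3L'h\ell\ \longrightarrow\ \frac{3\rho}{(1-\eta)\gamma_{0}}.
\]
This is the claimed bound, both for $\rho>0$ and for $\rho=0$.
\end{proof}

\subsection{Necessity of analyticity and the onset time}

We can now prove the main result. Its hypothesis covers every nowhere vanishing $C^{2}$ profile, and also continuous piecewise smooth ones.

\begin{thm}\label{thm:iff}
Let $f$ be real, $2\pi$-periodic, Lipschitz and nowhere zero, with $\hat{f}(k)=O(k^{-2})$. Let $u$ solve \eqref{eq:L96} with $u_{j}(0)=f(x_{j})$.
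\begin{itemize}
\item[(i)] If $f$ is real analytic, there are $T,C>0$ such that $|u_{j}(t)-U(x_{j},t)|\le Ch$ for all $j$ and $0\le t\le T$.
\item[(ii)] If $f$ is not real analytic, there are $\epsilon>0$, multiples of six $J_{n}\to\infty$ and times $0\le t_{n}\to0$ such that the solution with $J=J_{n}$ satisfies
\[
\max_{j}|u_{j+1}(t_{n})-u_{j}(t_{n})|\ge\epsilon.
\]
\end{itemize}
In particular, the discrete solutions converge uniformly to a continuous function on some time interval $[0,T]$, $T>0$, if and only if $f$ is real analytic.
\end{thm}

\begin{proof}
An analytic profile satisfies \eqref{eq:H} with a fixed $M$ for all small $\rho>0$, so (i) follows from Proposition \ref{prop:conv}.

Suppose that $f$ is not analytic and that the conclusion of (ii) fails. We show that \eqref{eq:H} then holds with $\rho=0$, which contradicts Proposition \ref{prop:break}. For every $\epsilon>0$ there is $T>0$ such that $a\le\epsilon$ for $0\le t\le T$ and all large multiples of six $J$. So \eqref{eq:key} holds for the initial data on these grids.

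Let $q=1/6$ if $f>0$ and $q=3/8$ if $f<0$. Then $2\pi q$ lies in the unstable band, and we take $\chi=1$ near it. For each large integer $N$, choose a multiple of six with $|J-N/q|\le6$. As $N\to\infty$,
\begin{equation}
\sum_{n\ne0}\Big(\frac{N}{N+nJ}\Big)^{2}\longrightarrow\Big(\frac{\pi q}{\sin\pi q}\Big)^{2}-1<0.7.\label{eq:contr}
\end{equation}
Assume $\hat{f}(k)=O(|k|^{-p})$ with $p\ge2$, $p\ne7/2$. By \eqref{eq:alias}, $\|\nabla^{3}u(0)\|\le Ch^{\min(3,\,p-1/2)}$. Put $p'=\min(p+\frac{1}{5},\frac{15}{4})$. Then \eqref{eq:key} and \eqref{eq:alias} give
\[
|\hat{f}(N)|\le CN^{-p'}+\sum_{n\ne0}|\hat{f}(N+nJ)|,\qquad N\ge N_{0},
\]
and all wavenumbers in the sum exceed $N$ in modulus. By \eqref{eq:contr}, a bound $|\hat{f}(N)|\le XN^{-p'}+YN^{-2}$ for all $N\ge N_{0}$ implies the same bound with $(X,Y)$ replaced by $(C+0.7X,\,0.7Y)$. Iterating from $X=0$ gives $\hat{f}(k)=O(|k|^{-p'})$. Using this in turn for $p=2,2.2,\dots,3.6$, we reach the exponent $15/4$.
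\end{proof}

\begin{rem*}
For these data, the assumption $|u_{j+1}-u_{j}|=O(\sqrt{h})$ of \cite[Theorem 5]{QL} holds on some time interval exactly when $f$ is analytic. There is no intermediate short-time regime: the increments are either $O(h)$ on some interval, or fail to tend to zero uniformly on every interval $[0,T]$.
\end{rem*}

For analytic data, let $T_{\mathrm{con}}$ be the supremum of the times $T$ such that $U$ is classical and $u_{j}(t)-U(x_{j},t)=O(h)$ uniformly on $[0,T]$. Let $T_{\mathrm{osc}}$ be the supremum of the times $T$ such that $u_{j+1}-u_{j}\to0$ uniformly on $[0,T]$ as $J\to\infty$.

\begin{thm}\label{thm:onset}
Given $M,\mu>0$ and $0<\eta<1$, there is $\bar{\rho}>0$ with the following property. If $f$ satisfies \eqref{eq:H}, with $\rho\in(0,\bar{\rho}]$ equal to its radius of analyticity, then
\[
(1-\eta)\frac{3\rho}{g\max|f|}\le T_{\mathrm{con}}\le T_{\mathrm{osc}}\le(1+\eta)\frac{3\rho}{g\min|f|},
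\]
where $g$ is defined in \eqref{eq:g}.
\end{thm}

\begin{proof}
The middle inequality follows from the continuity of $U$. The outer ones are Propositions \ref{prop:conv} and \ref{prop:break} with a smaller value of $\eta$.
\end{proof}

\begin{rem*}
The constant $3/g$ cannot be improved in either bound. For
\[
f(x)=\pm1+\delta\sum_{k\ge1}k^{-4}e^{-\rho k}\cos kx,\qquad0<\delta\le\tfrac{1}{2},
\]
both times equal $(3/g+o(1))\rho$ as $\delta,\rho\to0$. The Burgers--Hopf shock time of these profiles is greater than $1$. So even analytic data can produce finite oscillations at an arbitrarily small fraction of the shock time.
\end{rem*}

\section{Period-two and period-three oscillations of large amplitude}\label{sec:mod}

We now allow order-one oscillations in the initial data. Their envelopes $Y(x,t)\in\mathbb{C}^{d}$ will satisfy exact equations of the form
\begin{equation}
\partial_{t}Y=h^{-1}Q_{h}(Y,Y).\label{eq:env}
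\end{equation}
Each component of the bilinear map $Q_{h}(Y,Z)$ is a fixed finite linear combination of products $Y_{i}(x+nh)Z_{i'}(x+n'h)$ with integer $n,n'$. Dropping the translations gives the pointwise map $Q_{0}$.

\subsection{Approximate solutions with analytic envelopes}

The next lemma is a version of the abstract Cauchy--Kovalevskaya argument \cite{N,C} that allows for the stiff term $h^{-1}Q_{0}$. For an approximate solution $Y^{a}$, let $\mathcal{R}=\partial_{t}Y^{a}-h^{-1}Q_{h}(Y^{a},Y^{a})$ be its residual. Let $\Phi(x,t,t')$ be the propagator of the pointwise linear ODE
\begin{equation}
h\partial_{t}E=Q_{0}(Y^{a},E)+Q_{0}(E,Y^{a}).\label{eq:lin}
\end{equation}

\begin{lem}\label{lem:CK}
Let $Y^{a}$ be $C^{1}$ in $t\in[0,T_{0}]$, with values in the bounded periodic holomorphic functions on $|\im x|<2s$. Suppose that on this strip, for some $0<\delta\le1$,
\[
|Y^{a}|\le C_{0},\qquad|\Phi(x,t,t')|\le C_{0}\ \ (t'\le t),\qquad\int_{0}^{T_{0}}\sup_{x}|\mathcal{R}|\,dt\le C_{0}\delta h.
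\]
Then \eqref{eq:env} has a solution with $Y(0)=Y^{a}(0)$ and $|Y-Y^{a}|\le C\delta h$ for real $x$ and $0\le t\le T$. The constants $T,C>0$ are independent of $h$ and $\delta$.
\end{lem}

\begin{proof}
With $Y=Y^{a}+hE$, the equation becomes
\begin{equation}
E(t)=\int_{0}^{t}\Phi(t,t')\big[PE+Q_{h}(E,E)-h^{-1}\mathcal{R}\big](t')\,dt',\label{eq:duh}
\end{equation}
where $hPE=(Q_{h}-Q_{0})(Y^{a},E)+(Q_{h}-Q_{0})(E,Y^{a})$. The $n$-th Fourier coefficients of $Y^{a}$ and $\Phi$ are $O(e^{-2s|n|})$, and
\[
|\widehat{PE}(k)|\le C\sum_{n+l=k}(|n|+|l|)e^{-2s|n|}|\hat{E}(l)|.
\]
For $\gamma T\le s$, we work with Fourier coefficients that are continuous in time, and with the algebra norm
\[
\|E\|_{*}=\sum_{k\in\mathbb{Z}}E_{k}^{*},\qquad E_{k}^{*}=\sup_{0\le t\le T}e^{(s-\gamma t)|k|}|\hat{E}(k,t)|.
\]
Consider the term containing $PE$ in \eqref{eq:duh}. The contribution to the norm of the modes $n'$ of $\Phi$, $n$ of $Y^{a}$ and $l$ of $E$, with $k=n+n'+l$, is at most
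\[
Ce^{-s(|n|+|n'|)}E_{l}^{*}\int_{0}^{T}(|k|+2|n|+|n'|)e^{-\gamma t|k|}\,dt.
\]
Summing gives $C(\gamma^{-1}+T)\|E\|_{*}$. The bilinear term, evaluated on $E$ and $E'$, contributes at most $CT\|E\|_{*}\|E'\|_{*}$, and the residual at most $C\delta$. Choose $\gamma$ large and then $T$ small. The right side of \eqref{eq:duh} is then a contraction of the ball $\|E\|_{*}\le2C\delta$.
\end{proof}

\subsection{Relaxation of period-two oscillations}

Let $J$ be even. Direct substitution shows that $u_{j}=v(x_{j},t)+(-1)^{j}m(x_{j},t)$ solves \eqref{eq:L96} if
\begin{equation}
\begin{aligned}3h\,\partial_{t}v & =v^{[-1]}\big(v^{[1]}-v^{[-2]}\big)+m^{[-1]}\big(m^{[1]}+m^{[-2]}\big),\\
3h\,\partial_{t}m & =-v^{[-1]}\big(m^{[1]}+m^{[-2]}\big)-m^{[-1]}\big(v^{[1]}-v^{[-2]}\big),
\end{aligned}
\label{eq:two}
\end{equation}
where $y^{[n]}(x)=y(x+nh)$. Without the translations, this is the system $3h\partial_{t}V=2W^{2}$, $3h\partial_{t}W=-2VW$, which was integrated in \cite[Lemma 6]{QL}. For data $(v_{0},m_{0})$, put $\lambda_{0}=(v_{0}^{2}+m_{0}^{2})^{1/2}$. If $\lambda_{0}+v_{0}>0$, its solution is
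\begin{equation}
V=\lambda_{0}\frac{1-\zeta^{2}}{1+\zeta^{2}},\qquad W=\frac{2\lambda_{0}\zeta}{1+\zeta^{2}},\qquad\zeta=\frac{m_{0}}{\lambda_{0}+v_{0}}\exp\Big(-\frac{2\lambda_{0}t}{3h}\Big).\label{eq:layer}
\end{equation}
This describes an initial layer. We match it to the solution of
\[
\partial_{t}\lambda=\lambda\partial_{x}\lambda,\qquad\lambda(x,0)=\lambda_{0}(x).
\]

\begin{thm}\label{thm:two}
Let $v_{0},m_{0}$ be real analytic and $2\pi$-periodic, with $v_{0}>0$ at every zero of $m_{0}$. Let $J$ be even and $u_{j}(0)=v_{0}(x_{j})+(-1)^{j}m_{0}(x_{j})$. There are $T,C,c>0$, independent of $h$, such that for all $j$ and $0\le t\le T$,
\[
\big|u_{j}(t)-\big[V+\lambda-\lambda_{0}+(-1)^{j}W\big](x_{j},t)\big|\le Ch.
\]
In particular, $|u_{j}(t)-\lambda(x_{j},t)|\le C(h+e^{-ct/h})$.
\end{thm}

\begin{proof}
The hypothesis means $\lambda_{0}+v_{0}>0$. By the Cauchy--Kovalevskaya theorem, $\lambda$ is holomorphic on a thin strip for $0\le t\le T_{0}$, with $\re\lambda$ bounded below by a positive constant. On this strip $|\zeta|\le\frac{1}{2}$ once $t/h$ exceeds a fixed number. For smaller $t/h$, we obtain $|1+\zeta^{2}|\ge\frac{1}{2}$ by narrowing the strip, since $\zeta$ is real for real $x$. After narrowing it once more, $V-\lambda_{0}$, $W$ and their $x$-derivatives are $O(e^{-ct/h})$ there.

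Take $Y^{a}=(V+\lambda-\lambda_{0},W)$ in \eqref{eq:two}, and write $\mathcal{P}(Y)=h^{-1}(Q_{h}-Q_{0})(Y,Y)$. The residual is
\[
\mathcal{R}=\Big(\lambda\partial_{x}\lambda,\ \frac{2(\lambda-\lambda_{0})W}{3h}\Big)-\mathcal{P}(Y^{a}).
\]
The map $\mathcal{P}$ is Lipschitz from bounded sets of $C^{1}$ to $C^{0}$, uniformly in $h$, and $\mathcal{P}(\lambda,0)=(\lambda\partial_{x}\lambda+O(h),0)$. Hence $|\mathcal{R}|\le Ch+C(1+t/h)e^{-ct/h}$, whose time integral is $O(h)$. Equation \eqref{eq:lin} reads
\[
3h\,\partial_{t}E=\begin{pmatrix}0 & 4W\\
-2W & -2(V+\lambda-\lambda_{0})
\end{pmatrix}E=\big[\operatorname{diag}(0,-2\lambda)+O(e^{-ct/h})\big]E.
\]
Since $\re\lambda>0$, Gronwall's inequality bounds $\Phi$ uniformly. Lemma \ref{lem:CK} with $\delta=1$ and uniqueness for \eqref{eq:L96} complete the proof.
\end{proof}

\begin{rem*}
The data converge weakly to $v_{0}$, which may be negative, but the limit for $t>0$ starts from $(v_{0}^{2}+m_{0}^{2})^{1/2}$. Corollary 7 of \cite{QL} assumes that the modulated mean is $V+O(h)$ on a fixed time interval. For the data of Theorem \ref{thm:two}, the mean of the lattice solution has this property only when $\lambda_{0}$ is constant.
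\end{rem*}

\subsection{Period-three modulation equations}

Let $J$ be a multiple of three, and take the index $n$ modulo three. Since $j+1\equiv j-2$, the sequence $u_{j}=Y_{j\bmod3}(x_{j},t)$ solves \eqref{eq:L96} if
\begin{equation}
3h\,\partial_{t}Y_{n}=Y_{n-1}^{[-1]}\big(Y_{n+1}^{[1]}-Y_{n+1}^{[-2]}\big).\label{eq:threeenv}
\end{equation}
There is no stiff term. For any amplitude, the formal limit is
\begin{equation}
\partial_{t}U_{0}=U_{2}\partial_{x}U_{1},\qquad\partial_{t}U_{1}=U_{0}\partial_{x}U_{2},\qquad\partial_{t}U_{2}=U_{1}\partial_{x}U_{0}.\label{eq:mod3}
\end{equation}
The eigenvalues of its coefficient matrix are the cube roots of $U_{0}U_{1}U_{2}$. So it is not hyperbolic wherever this product is nonzero.

\begin{thm}\label{thm:three}
Let $f_{0},f_{1},f_{2}$ be real analytic and $2\pi$-periodic, and let $(U_{n})$ be the local analytic solution of \eqref{eq:mod3} with these data. Let $J$ be a multiple of three and $u_{j}(0)=f_{j\bmod3}(x_{j})$. There are $T,C>0$, independent of $h$, such that
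\[
\max_{0\le t\le T}\max_{j}|u_{j}(t)-U_{j\bmod3}(x_{j},t)|\le Ch.
\]
\end{thm}

\begin{proof}
The Cauchy--Kovalevskaya solution $Y^{a}=(U_{0},U_{1},U_{2})$ is holomorphic on a fixed strip for a short time. By Taylor's formula, its residual in \eqref{eq:threeenv} is $O(h)$ on a narrower strip. Here $Q_{0}=0$, so $\Phi$ is the identity, and Lemma \ref{lem:CK} applies.
\end{proof}

\begin{rem*}
1. Theorem \ref{thm:iff} covers the special cases $m_{0}=0$ and $f_{0}=f_{1}=f_{2}$. Therefore analyticity cannot be replaced by $C^{\infty}$ or Gevrey regularity in Theorems \ref{thm:two} and \ref{thm:three}.

2. The complex speeds matter even at amplitude $O(h)$. Let $\omega=e^{2\pi i/3}$, let $\bar{u}\ne0$ be a constant, and take
\[
Y_{n}^{a}=\bar{u}+\frac{h}{2}\big[\omega^{n}\cos(x+\bar{u}\omega t)+\bar{\omega}^{n}\cos(x+\bar{u}\bar{\omega}t)\big].
\]
Its residual is $O(h^{2})$. By Lemma \ref{lem:CK} with $\delta=h$, the solution with $u_{j}(0)=\bar{u}+h\cos(2\pi j/3)\cos x_{j}$ satisfies
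\[
\|u(t)-\bar{u}\|^{2}=\frac{h^{2}}{4}\cosh(\sqrt{3}\,\bar{u}t)+O(h^{3}),\qquad0\le t\le T.
\]
The small-scale equation in \cite[Theorem 8]{QL} is \eqref{eq:L96} after a reflection and a rescaling, and the approximation used there only translates the envelope on this time scale. For this datum its error is thus of order $h$, rather than the $O(h^{2})$ stated there.
\end{rem*}

\section{Summary}\label{sec:sum}

For nowhere vanishing $C^{2}$ profiles, analyticity is necessary and sufficient for a classical continuum limit of the inviscid L96 system. Every non-analytic profile produces finite grid-scale oscillations in a vanishing time along a sequence of grids. Under \eqref{eq:H}, a narrow strip of analyticity delays them by a time comparable to its width, whatever the shock time. With analytic envelopes, period-two oscillations of any amplitude relax to a Burgers--Hopf flow, and period-three oscillations follow the system \eqref{eq:mod3}. The necessity proof does not cover profiles with zeros, where the growth rate degenerates. The behavior of the lattice after the onset time also remains open.

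\end{document}
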